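\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}{Open Problem}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\SF}{\textsc{Steiner Forest}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\sft}{\mathsf{sf}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\title{The Steiner Forest Problem for Forbidden Subgraphs:\\ A Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of \SF{} on $H$-subgraph-free graphs for every graph $H$. Bodlaender et al.\ gave a partial classification, and Eagling-Vose et al.\ recently settled the case where $H$ is connected. We show that, apart from components with at most two vertices, there are ten maximal polynomial cases. Four of them are new: $2S_{2,2,2}+P_3$, $S_{2,2,2}+S_{2,2,3}$, $S_{2,2,2}+S_{1,3,3}$ and $S_{2,2,5}+P_3$.

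More generally, we classify the problem on $\cH$-subgraph-free graphs for every set $\cH$ of disjoint unions of paths and subdivided claws. The main ingredient is a polynomial-time algorithm for graphs that exclude four minors, each of arbitrarily large fixed size. We also show that neither the restriction on $\cH$ nor the absence of edge weights can be dropped from our classification.
\end{abstract}

\section{Introduction}\label{s-intro}

This paper completes the complexity classification of \SF{} for graphs that exclude a fixed graph as a subgraph. We write $H\subseteq G$ if $G$ has a subgraph, induced or not, that is isomorphic to $H$. Otherwise $G$ is \emph{$H$-subgraph-free}. For a set $\cH$ of graphs, $G$ is \emph{$\cH$-subgraph-free} if this holds for all $H\in\cH$.

We first fix some notation. The path on $r$ vertices is $P_r$. For $1\le a\le b\le c$, the \emph{subdivided claw} $S_{a,b,c}$ is the tree in which three paths, the \emph{legs}, leave a common \emph{centre} and have $a$, $b$ and $c$ further vertices. Disjoint union is denoted by $+$, and $sH$ consists of $s$ disjoint copies of $H$. Let $\cS$ be the set of graphs whose components are paths and subdivided claws.

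The set $\cS$ governs the framework of Johnson et al.~\cite{JMOPPSV}. Suppose that a problem is easy for bounded treewidth, is hard for subcubic graphs, and stays hard when the edges of subcubic graphs are subdivided. Then, for finite $\cH$, it is easy on $\cH$-subgraph-free graphs if $\cH$ meets $\cS$, in which case the treewidth is bounded, and it is hard otherwise. \textsc{Steiner Tree} is such a problem. Its following generalization is not. Given a graph $G$ and a set $S$ of pairs of vertices, a \emph{Steiner forest} for $(G,S)$ is a forest in $G$ that connects the two vertices of each pair.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\SF\\[2pt]
\begin{tabular}{rl}
\textit{Instance:} & A graph $G$, a set $S$ of vertex pairs, and an integer $\ell$.\\
\textit{Question:} & Is there a Steiner forest for $(G,S)$ with at most $\ell$ edges?
\end{tabular}
\end{minipage}}
\end{center}

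Three hardness results are known, two of which hold for bounded treewidth. Let $A_t$ consist of $t$ disjoint paths $a_ic_ib_i$ and two further vertices, the \emph{hubs}, each adjacent to every $a_i$ and every $b_i$. A set $Z\subseteq V(G)$ is a \emph{$2$-deletion set} if no component of $G-Z$ has more than two vertices.

\begin{theorem}\label{t-hard}
\SF{} is \NP-complete for
\begin{itemize}
\item[(a)] $H$-subgraph-free graphs, for every $H\notin\cS$ \textup{\cite{BBJPPL}};
\item[(b)] subgraphs of the graphs $A_t$, $t\ge1$ \textup{\cite{BHM}};
\item[(c)] graphs with a $2$-deletion set of size at most $3$ \textup{\cite{EKLMMPL}}.
\end{itemize}
\end{theorem}

\noindent
Part (b) is the treewidth-$3$ reduction of Bateni, Hajiaghayi and Marx. It uses one path $a_ic_ib_i$ per clause and one common neighbour of the hubs per variable.

Bodlaender et al.~\cite{BJMOPPSV} asked for the complexity of \SF{} on $H$-subgraph-free graphs. They derived hard cases from (a) and (b), and proved the following.

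\begin{theorem}[\cite{BJMOPPSV}]\label{t-old}
\SF{} is polynomial-time solvable on $H$-subgraph-free graphs if $H$ is a subgraph of $2K_{1,3}+P_3$, $2P_4+P_3$, $P_9$ or $S_{1,1,4}$. Moreover, whenever it is polynomial-time solvable on $H$-subgraph-free graphs, it is so on $(H+P_2)$-subgraph-free graphs.
\end{theorem}

\noindent
Eagling-Vose et al.~\cite{EKLMMPL} then proved (c) and settled all connected graphs $H$.

\begin{theorem}[\cite{EKLMMPL}]\label{t-conn}
For connected $H$, \SF{} on $H$-subgraph-free graphs is polynomial-time solvable if $H$ is a subgraph of $P_{11}$, $S_{1,3,6}$, $S_{2,2,7}$, $S_{2,3,5}$, $S_{2,4,4}$ or $S_{3,3,4}$, and \NP-complete otherwise.
\end{theorem}

\noindent
These results leave disconnected cases open, such as $H=2S_{2,2,2}$. Here a new feature appears. A $2S_{2,2,2}$-subgraph-free graph may consist of a long chain of copies of $K_{2,m}$ and one more vertex that is adjacent to the whole chain. A solution can have many components along the chain, and all of them interact with the component of that vertex.

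\subsection*{Our Results}

We answer the question of~\cite{BJMOPPSV} for all graphs $H$.

\begin{theorem}\label{t-main}
For a graph $H$, \SF{} on $H$-subgraph-free graphs is polynomial-time solvable if $H\subseteq J+sP_2$ for some $s\ge0$, where $J$ is one of
\begin{gather*}
2S_{2,2,2}+P_3,\qquad S_{2,2,2}+S_{2,2,3},\qquad S_{2,2,2}+S_{1,3,3},\qquad S_{2,2,5}+P_3,\\
P_{11},\qquad S_{1,3,6},\qquad S_{2,2,7},\qquad S_{2,3,5},\qquad S_{2,4,4},\qquad S_{3,3,4},
\end{gather*}
and \NP-complete otherwise.
\end{theorem}

In fact, we can forbid any number of graphs from $\cS$ at once, and the classes in Theorem~\ref{t-hard}(b) and~(c) remain the only sources of hardness. Let $\cA$ be the set of graphs in $\cS$ that are subgraphs of some $A_t$. Let $\cB$ be the set of graphs in $\cS$ with a $2$-deletion set of size at most $3$. Lemmas~\ref{l-A} and~\ref{l-B} list both sets explicitly.

\begin{theorem}\label{t-sets}
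For a set $\cH\subseteq\cS$, \SF{} on $\cH$-subgraph-free graphs is polynomial-time solvable if $\cH$ meets both $\cA$ and $\cB$, and \NP-complete otherwise.
\end{theorem}

Both theorems rest on one algorithm. Let $\Theta_t$ consist of two \emph{hubs} joined by $t$ internally disjoint paths with three inner vertices each, so $\Theta_t\subseteq A_t$. Let $D_t$ consist of three \emph{hubs} $h_1,h_2,h_3$ and $t$ disjoint edges $u_iw_i$, where each $u_i$ is adjacent to $h_1$ and each $w_i$ to $h_2$ and $h_3$. For $t\geq 2$, let $\cG_t$ be the class of graphs that have none of
\[
\Theta_t,\qquad D_t,\qquad 2S_{t,t,t},\qquad 3S_{2,t,t}
\]
as a minor.

\begin{theorem}\label{t-alg}
For every $t\ge2$, \SF{} is polynomial-time solvable on $\cG_t$.
\end{theorem}

\noindent
After two basic lemmas in Section~\ref{s-basic}, we solve the problem in Section~\ref{s-frame} for graphs with a decomposition that we call a frame. In Section~\ref{s-poly} we find frames in $\cG_t$ and deduce the polynomial parts of Theorems~\ref{t-main} and~\ref{t-sets}. Of Theorem~\ref{t-conn} we use only the cases $S_{2,4,4}$ and $S_{3,3,4}$.

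The hardness parts follow from Theorem~\ref{t-hard}, as we show in Section~\ref{s-npc}. There we also prove that two natural strengthenings of our classification fail, unless $\textsf{P}=\NP$.

\begin{theorem}\label{t-limits}
\textup{(a)} \SF{} is \NP-complete for $\{K_{2,7},3S_{2,2,2}\}$-subgraph-free graphs, although $K_{2,7}\subseteq A_4$ and $3S_{2,2,2}\in\cB$.

\noindent
\textup{(b)} Edge-weighted \SF{} is \NP-complete for $2S_{2,2,2}$-subgraph-free graphs.
\end{theorem}

\section{NP-Completeness Results}\label{s-npc}

We start by determining $\cA$, $\cB$ and their intersection.

\begin{lemma}\label{l-A}
A graph $H$ belongs to $\cA$ if and only if $H\subseteq J+sP_3$ for some $s\ge0$ and some $J\in\{2S_{3,3,3},\,S_{3,3,7},\,S_{2,4,4}\}$.
\end{lemma}

\begin{proof}
Let $H\in\cS$ be a subgraph of $A_t$. A component of $H$ without a hub is a subgraph of $P_3$. Once one hub is deleted from $A_t$, only the other hub can have degree above $2$. Hence a component with exactly one hub is a subgraph of $S_{3,3,3}$.

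Consider a component with both hubs. If it is a path, it has at most $11$ vertices, and $P_{11}\subseteq S_{3,3,7}$. If it is a subdivided claw centred at a hub, its legs have at most $3$, $3$ and $7$ vertices. Otherwise its centre is some $a_i$ or $b_i$. Its legs then start at $c_i$ and at the two hubs, and have at most $2$, $4$ and $4$ vertices.

Conversely, let $t$ be large. Then $\Theta_t$ contains $2S_{3,3,3}+sP_3$ and $S_{3,3,7}+sP_3$, with centres at hubs, and $A_t$ contains $S_{2,4,4}+sP_3$, with centre $a_1$.
\end{proof}

\begin{lemma}\label{l-B}
A graph $H$ belongs to $\cB$ if and only if $H\subseteq J+sP_2$ for some $s\ge0$, where $J$ is one of
\[
3S_{2,2,2},\quad S_{2,2,2}+S_{2,2,5},\quad S_{2,2,2}+S_{1,3,3},\quad S_{2,2,8},\quad S_{2,5,5},\quad S_{1,3,6},\quad S_{3,3,4}.
\]
\end{lemma}

\begin{proof}
We show that a connected graph in $\cS$ has a $2$-deletion set $Z$ of size at most $j$ if and only if it is a subgraph of a graph in column $j$ of the following table.
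\begin{equation}\label{e-table}
\begin{array}{c|c|c|c}
j=0&j=1&j=2&j=3\\ \hline
P_2&S_{2,2,2}&S_{2,2,5},\ S_{1,3,3}&S_{2,2,8},\ S_{2,5,5},\ S_{1,3,6},\ S_{3,3,4}
\end{array}
\end{equation}
A path has at most $3j+2$ vertices, and $P_{3j+2}\subseteq S_{2,2,3j-1}$ for $j\ge1$. Now consider a subdivided claw. If its centre is in $Z$, then a leg with $i$ vertices of $Z$ has at most $3i+2$ vertices. This gives $S_{2,2,2}$, $S_{2,2,5}$, $S_{2,2,8}$ and $S_{2,5,5}$. If the centre is not in $Z$, then at least two legs start in $Z$. A leg with $i$ vertices of $Z$ now has at most $3i$ vertices if it starts in $Z$, and at most $3i+1$ otherwise. This gives $S_{1,3,3}$, $S_{1,3,6}$ and $S_{3,3,4}$. All these bounds are attained by putting every third vertex of each leg in $Z$. The lemma follows by distributing three vertices over the components of $H$.
\end{proof}

\begin{lemma}\label{l-AB}
A graph $H$ belongs to $\cA\cap\cB$ if and only if $H\subseteq J+sP_2$ for some $s\ge0$ and one of the ten graphs $J$ of Theorem~\ref{t-main}.
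\end{lemma}

\begin{proof}
Each such $J+sP_2$ lies in $\cA\cap\cB$ by Lemmas~\ref{l-A} and~\ref{l-B}. Conversely, let $H\in\cA\cap\cB$, and fix a copy of $H$ in some $A_t$. We may ignore the components with at most two vertices. By~\eqref{e-table}, at most three components remain. If none remains, we are done.

\medskip\noindent
\textbf{Case 1.} Three components remain.\\
By~\eqref{e-table}, each is a subgraph of $S_{2,2,2}$. One contains no hub and so is $P_3$. We take $J=2S_{2,2,2}+P_3$.

\medskip\noindent
\textbf{Case 2.} Two components $K_1$ and $K_2$ remain.\\
By~\eqref{e-table}, we may assume that $K_1\subseteq S_{2,2,2}$, and that $K_2\subseteq S_{1,3,3}$ or $K_2\subseteq S_{2,2,5}$. If $K_2\subseteq S_{1,3,3}$, we take $J=S_{2,2,2}+S_{1,3,3}$, so assume otherwise. If $K_1=P_3$, we take $J=S_{2,2,5}+P_3$. If not, then $K_1$ contains a hub. Hence $K_2$ contains at most one hub, and $K_2\subseteq S_{3,3,3}$. As $P_7\subseteq S_{1,3,3}$, the component $K_2$ is not a path. So it is a subdivided claw contained in both $S_{2,2,5}$ and $S_{3,3,3}$, and we take $J=S_{2,2,2}+S_{2,2,3}$.

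\medskip\noindent
\textbf{Case 3.} One component $K$ remains.\\
By Lemma~\ref{l-A}, either $K\subseteq S_{2,4,4}$ and we are done, or $K\subseteq S_{3,3,7}$. If $K$ is a path, then $K\subseteq P_{11}$. Otherwise we compare the sorted leg lengths of $S_{3,3,7}$ with those of $S_{2,2,8}$, $S_{2,5,5}$, $S_{1,3,6}$ and $S_{3,3,4}$. This shows that $K$ is a subgraph of $S_{2,2,7}$, $S_{2,3,5}$, $S_{1,3,6}$ or $S_{3,3,4}$.
\end{proof}

\begin{proof}[Proof of the \NP-completeness parts of Theorems~\ref{t-main} and~\ref{t-sets}]
Let $\cH\subseteq\cS$. If $\cH$ misses $\cA$, then all graphs of Theorem~\ref{t-hard}(b) are $\cH$-subgraph-free. If $\cH$ misses $\cB$, then all graphs of Theorem~\ref{t-hard}(c) are. This covers Theorem~\ref{t-sets}. For Theorem~\ref{t-main}, use in addition Lemma~\ref{l-AB} and Theorem~\ref{t-hard}(a).
\end{proof}

From now on we assume that each pair in $S$ consists of two distinct vertices, called \emph{terminals}. Following~\cite{BJMOPPSV}, the classes of the equivalence relation that $S$ generates on the terminals are called \emph{schools}. Thus every school has at least two vertices, and a solution must keep each school within one component. We regard Steiner forests as spanning subgraphs, by adding isolated vertices, and we write $n=|V(G)|$.

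\begin{proof}[Proof of Theorem~\ref{t-limits}]
The \emph{necklace} of a sequence of sets $Q_1,\dots,Q_m$ has a \emph{spine} of vertices $v_0,\dots,v_m$. For each $i$ and each $a\in Q_i$, it also has a \emph{copy of $a$} adjacent to $v_{i-1}$ and $v_i$. There are no other edges. Only spine vertices have degree above $2$, and every path with two edges that starts at $v_i$ ends at $v_{i-1}$ or $v_{i+1}$. So a necklace is $S_{2,2,2}$-subgraph-free, even after adding pendant vertices at $v_0$.

(a) We reduce from \textsc{Monotone $3$-Sat}~\cite{GJ}, in which each clause has at most three literals, all positive or all negative. We may assume that every variable occurs with both signs. Take the necklace of the positive clauses, with first spine vertex $x$, and that of the negative clauses, with first spine vertex $y$. Join $y$ to all copies in the former and $x$ to all copies in the latter. The schools are the two spines and, for each variable, the set of its copies.

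Every $S_{2,2,2}$ in the resulting graph $G$ contains $x$ or $y$. These two vertices have at most six common neighbours, and all other vertices have degree at most $6$. Hence $G$ is $\{K_{2,7},3S_{2,2,2}\}$-subgraph-free.

The copies are pairwise non-adjacent terminals, so every component of a Steiner forest contains a spine. Hence a Steiner forest has at most $n-2$ edges if and only if it has two components, one containing $x$ and one containing $y$. Given such a forest, make a variable true if its copies lie with $x$. In $G-y$, the copies for a positive clause separate their two neighbours on the spine, so one of them lies with $x$. By symmetry, every clause is satisfied. Conversely, a satisfying assignment splits $G$ in this way into two connected parts.

(b) We reduce from \textsc{Vertex Cover} on a graph $Q$ without isolated vertices. Take the necklace of the edges of $Q$. For each $a\in V(Q)$, add one more copy $w_a$ of $a$, adjacent to $v_0$. Then add a vertex $z$ adjacent to all copies. Every $S_{2,2,2}$ contains $z$. The schools are the spine and, for each $a$, the set of its copies. Let $M=|V(Q)|+1$. The edges $v_0w_a$ get weight $M+1$, and all other edges get weight $M$.

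Every component of a Steiner forest contains the spine or $z$. A spanning tree has weight at least $M(n-1)$. If there are two components, then as in (a), the vertices whose copies lie with the spine form a vertex cover $C$ of $Q$. The weight is then $M(n-2)+|C|<M(n-1)$. Every vertex cover arises in this way, so the optimum determines the size of a minimum vertex cover.
\end{proof}

\section{Basic Polynomial Results}\label{s-basic}

Let $\sft(G,S)$ be the number of edges of a minimum Steiner forest. We call $(G,S)$ \emph{reduced} if $G$ is $2$-connected and every school is an independent set. The next lemma adds one contraction rule to the reduction to $2$-connected graphs in~\cite{BJMOPPSV}.

\begin{lemma}\label{l-reduce}
Let $\cG$ be a minor-closed class. If \SF{} is polynomial-time solvable for reduced instances with graphs in $\cG$, then it is polynomial-time solvable on $\cG$.
\end{lemma}

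\begin{proof}
Graphs with at most two vertices are trivial. Components are treated separately, and we reject if they split a pair. Suppose that $G$ is the union of two smaller connected graphs $G_1$ and $G_2$ that share only a vertex $v$. Obtain $S_i$ from $S$ by replacing each terminal outside $G_i$ with $v$. A forest is feasible for $S$ exactly when its part in each $G_i$ is feasible for $S_i$. So $\sft(G,S)=\sft(G_1,S_1)+\sft(G_2,S_2)$.

Now suppose that an edge $e$ has both ends in one school. Adding $e$ to a solution that avoids it closes a cycle, from which we can delete another edge. So some minimum solution contains $e$, and contracting $e$ lowers the optimum by exactly $1$.

We apply these rules exhaustively, dropping pairs of equal vertices. Each rule removes an edge or partitions the edges, and each produces minors of $G$. The lemma follows.
\end{proof}

Bateni, Hajiaghayi and Marx~\cite{BHM} obtained an approximation scheme by restricting dynamic programming to polynomially many partitions of the terminals. We use a variant of their idea in which one component is unrestricted. Let $z\in V(G)$, and let $\cC$ be a family of unions of schools with $\emptyset\in\cC$. A spanning subgraph of $G$ \emph{conforms} to $(z,\cC)$ if, for each of its components that avoids $z$, the set of terminals in that component belongs to $\cC$. Such a subgraph connects every school: a school either meets a component that avoids $z$, and then lies in it, or lies in the component of $z$.

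\begin{lemma}\label{l-dp}
For connected graphs of bounded treewidth, a subgraph that conforms to $(z,\cC)$ and has the fewest edges can be found in time polynomial in $n+|\cC|$.
\end{lemma}

\begin{proof}
Take a nice tree decomposition of bounded width $w$ in which each edge is introduced once, every bag contains $z$, and the root bag is $\{z\}$. A partial solution at a node is a spanning subgraph of the graph introduced so far, with a label on each component. The component of $z$ has label $*$, and the other labels come from $\cC\cup\{*\}$. We require that a component with label $C\in\cC$ has no terminal outside $C$. We also require that a component disjoint from the current bag has a label $C\in\cC$ and exactly $|C|$ terminals. The partial solutions at the root are then the conforming subgraphs.

The state of a partial solution records the partition of the bag into components and, for each part, its label and its number of forgotten terminals. There are $(n+|\cC|)^{O(w)}$ states. When a terminal is introduced, we check that its label allows it. When components merge, at an edge or at a join node, their labels must agree and their counts are added. When the last bag vertex of a component is forgotten, we check the second requirement. These operations depend only on the states, so it suffices to keep one smallest partial solution per state.
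\end{proof}

\section{Graphs with a Frame}\label{s-frame}

For $K\subseteq V(G)$, let $N(K)$ be the set of vertices outside $K$ with a neighbour in $K$. We identify components with their vertex sets. We call $K$ a \emph{pod} with \emph{ends} $x\neq y$ if $N(K)=\{x,y\}$ and $G[K]$ is a star, with a centre $c$ and one or more \emph{tips}, such that
\begin{itemize}
\item $c$ is adjacent to $x$, and every tip is adjacent to $y$; and
\item if there are at least two tips, then no tip is adjacent to $x$.
\end{itemize}
Pods are special cases of the wedges of~\cite{EKLMMPL}.

A \emph{$k$-frame} of $G$ consists of sets $X\subseteq W\subseteq V(G)$ with $|X|\le k$, a vertex $z\in X$, and a disjoint union of paths $\Lambda$ with vertex set $W\setminus\{z\}$. The edges of $\Lambda$ are called \emph{links}; they need not be edges of $G$. In addition, each component of $G-W$ is either declared \emph{central} or declared a \emph{bead} at one link. We require the following.
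\begin{itemize}
\item[\textbf{F1.}] Every edge of $G[W]$ has both ends in $X$, is incident with $z$, or is a link.
\item[\textbf{F2.}] Every central component $K$ is a single vertex or a pod, and $N(K)\subseteq X$.
\item[\textbf{F3.}] Every bead $K$ at a link $vv'$ has $N(K)\subseteq\{v,v',z\}$. Either $K$ is a single vertex adjacent to $v$ or $v'$, or $K$ has two vertices, each adjacent to both $v$ and $v'$. In the second case, $vv'\notin E(G)$ and no other bead at $vv'$ is adjacent to both $v$ and $v'$.
\end{itemize}
The sizes of $W$ and of the pods, and the number of beads at a link, are unbounded.

\begin{theorem}\label{t-frame}
For every $k$, \SF{} is polynomial-time solvable for reduced instances that are given with a $k$-frame.
\end{theorem}

\begin{proof}
The graph $G-X$ has treewidth at most $3$: its central components are stars, and for the rest we use bags that hold the ends of a link and at most one bead. By Lemma~\ref{l-dp}, it therefore suffices to compute in polynomial time a family $\cC$ such that some minimum Steiner forest conforms to $(z,\cC)$.

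We first analyse a minimum Steiner forest. We then move terminals between its components, without changing its size, until every component that avoids $z$ has a short description of its terminal set. The family $\cC$ is obtained by trying all descriptions.

\begin{claim}\label{c-meet}
There is a minimum Steiner forest $F$ in which every component with an edge meets $W$.
\end{claim}

\begin{claimproof}
Let $T$ be a component of a minimum Steiner forest that has an edge and avoids $W$. By minimality, $T$ contains a school, and so two non-adjacent vertices. Hence $T$ lies in a pod and consists of its centre $c$ and some tips. As schools are independent, $c$ is not a terminal. Replace each edge $cu$ of $T$ with the edge from the tip $u$ to the end $y$. This gives a minimum Steiner forest with fewer such components.
\end{claimproof}

Fix such an $F$. Number its components that meet $W$, including the single-vertex ones, as $1,\dots,\omega$, \emph{giving the last number $\omega$ to the component of $z$}. Let $U$ be the set of their vertices. It contains $W$ and all terminals, and $|E(F)|=|U|-\omega$. The \emph{colour} $\varphi(v)$ of $v\in U$ is the number of its component. Following $F$ from $v$ to $W$ shows that
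\begin{equation}\label{e-local}
\varphi(v)\in\varphi(N(K))\quad\text{for every component $K$ of $G-W$ and every $v\in K\cap U$.}
\end{equation}

A central component is \emph{crossed} if it contains the non-empty interior of a path of $F$ with both ends in $X$. A central pod $K$ is \emph{plain} if it is not crossed and all vertices of $K\cap U$ are terminals. Let
\[
R=W\cup\{v:\ \deg_F(v)\ge2\text{ and $v$ is not in a plain pod}\}.
\]
A vertex of $U\setminus R$ lies in a plain pod or is a leaf of $F$. In both cases it is a terminal. A path of $F$ between two vertices of $R$ cannot enter a plain pod, as it would cross it, so it stays in $R$. Hence
\begin{equation}\label{e-conn}
\text{for each colour, the vertices of $R$ of that colour induce a connected graph.}
\end{equation}

The next claim adapts the bound on non-terminal vertices that is used in~\cite{BJMOPPSV} for $2$-deletion sets of size $2$.

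\begin{claim}\label{c-central}
Only $O(k^2)$ central pods are not plain, and only $O(k^2)$ vertices of $R$ lie in central components.
\end{claim}

\begin{claimproof}
As $F$ is acyclic, at most $k-1$ central components are crossed. Suppose that four central pods with the same set of ends $\{x,y\}$ are neither crossed nor plain, and let $K$ be their union. Root each of the $\omega$ components of $F$ in $W$. The edges to parents show that at least $|K\cap U|$ edges of $F$ have an end in $K$. Delete all edges of $F$ with an end in $K$, and join each terminal in $K$ by one edge to $x$ or $y$. As $K\cap U$ has at least four non-terminals, this saves at least four edges. Now add an $x$--$y$ path with three edges through one of the pods.

Vertices outside $K$ that were connected remain so, since the four pods were not crossed. Every terminal in $K$ was connected to $x$ or $y$, and is now connected to both. So all schools remain connected, which contradicts the minimality of $F$. Hence at most $k-1+3\binom k2$ central pods are not plain.

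A central component that is a single vertex of $R$ is crossed. A pod has at most two vertices in $R$: if it has several tips, then each has neighbourhood $\{c,y\}$, and two tips of degree $2$ in $F$ would form a cycle. This gives the second bound.
\end{claimproof}

A link $vv'$ is \emph{carried} if $F$ contains the edge $vv'$ or a $v$--$v'$ path whose interior lies in a bead at $vv'$. The two ends of a carried link have the same colour.

\begin{claim}\label{c-links}
Let $\gamma\ne\omega$. The vertices of $W$ of colour $\gamma$, with the carried links between them, form at most $k$ subpaths of $\Lambda$. At most $2k$ links with an end of colour $\gamma$ are not carried. Moreover, the beads at any one link contain at most four vertices of $R$.
\end{claim}

\begin{claimproof}
Suppose that there are at least two such subpaths and that one of them, $I$, avoids $X$. Take a shortest path in $F$ from $I$ to $W\setminus V(I)$, say from $v$ to $v'$. Its interior avoids $W$. We have $v\notin X$, and $v'\ne z$ since $\gamma\neq\omega$. By F1--F3, the pair $vv'$ is a link, and the path is the edge $vv'$ or runs through a bead at $vv'$. So $vv'$ is carried and $v'$ lies on $I$, a contradiction. Hence there is only one subpath, or all of them meet $X$. This proves the first statement, and the second follows as $\Lambda$ has maximum degree at most $2$.

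A single-vertex bead at $vv'$ that lies in $R$ is adjacent in $F$ to two of $v,v',z$. As $F$ is acyclic, there are at most two such beads. By F3, at most one bead at $vv'$ has two vertices.
\end{claimproof}

We now set up a system $\Sigma$ of constraints on a new colouring $\psi$ of the terminals. The view of \SF{} as a constraint satisfaction problem appears in~\cite{BJMOPPSV}, where it is attributed to Lokshtanov, and in the hardness proofs of~\cite{BHM,EKLMMPL}. Each terminal $v$ gets a list $L(v)$ from the first of the following rules that applies.
\begin{itemize}
\item[\textbf{L1.}] If $v$ is in a bead at a carried link whose ends have colour $\gamma$, then $L(v)=\{\gamma,\omega\}$.
\item[\textbf{L2.}] If $v$ is in a plain pod with ends $x,y$, then $L(v)=\{\varphi(x),\varphi(y)\}$.
\item[\textbf{L3.}] If $v\in R$, then $L(v)=\{\varphi(v)\}$.
\item[\textbf{L4.}] Otherwise, $L(v)=\{\varphi(u): u\in R,\ uv\in E(G)\}$.
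\end{itemize}
The system $\Sigma$ requires that $\psi(v)\in L(v)$ for every terminal $v$ and that $\psi$ is constant on every school. For each plain pod with centre $c$, ends $x,y$ and $\varphi(x)\ne\varphi(y)$, it also requires the following.
\begin{itemize}
\item[\textbf{P1.}] If a terminal tip $u$ is not adjacent to $x$ and $\psi(u)=\varphi(x)$, then $c$ is a terminal and $\psi(c)=\varphi(x)$.
\item[\textbf{P2.}] If $c$ is a terminal that is not adjacent to $y$ and $\psi(c)=\varphi(y)$, then some terminal tip $u$ has $\psi(u)=\varphi(y)$.
\end{itemize}

\begin{claim}\label{c-least}
The colouring $\varphi$ satisfies $\Sigma$. Moreover, $\Sigma$ can be written using only lists and inequalities $\psi(u)\le\psi(v)$, where $u$ and $v$ share a school or a plain pod.
\end{claim}

\begin{claimproof}
The colouring $\varphi$ respects the lists of L1 and L2 by~\eqref{e-local}, and those of L3 trivially. A terminal under L4 is a leaf of $F$ outside $W$ and outside the plain pods. Its neighbour in $F$ is not in a plain pod either, and by Claim~\ref{c-meet} it lies in $W$ or has degree at least $2$ in $F$. So this neighbour is in $R$. For P1 and P2, follow $F$ from the terminal to an end of the pod, and recall that all vertices of $U$ in a plain pod are terminals.

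An equality is a pair of inequalities. An implication $\psi(u)=\gamma\Rightarrow\psi(v)=\gamma$ between variables that range over the same two colours is one inequality. So P1 either shortens a list or is an inequality. If no tip is a terminal, then P2 shortens a list. Otherwise we may fix any terminal tip as $u$ in P2, which makes it an inequality. Indeed, if there are several tips, then none is adjacent to $x$, so by P1 all terminal tips take the colour $\varphi(y)$ whenever $c$ does.
\end{claimproof}

Lists and inequalities are preserved by taking the pointwise minimum (cf.~\cite{JC}). Hence $\Sigma$ has a pointwise least solution. The least solution of such a system is found in polynomial time: start each variable at the minimum of its list, and while some inequality $\psi(u)\le\psi(v)$ fails, raise $\psi(v)$ to the next value on its list.

Let $\psi$ be the least solution of $\Sigma$, and extend it to $U$ by setting $\psi=\varphi$ on the non-terminals. Then $\psi\le\varphi$. The system does not demand that carried links stay connected, but the next proof shows that this follows from $\omega$ being the largest colour.

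\begin{claim}\label{c-forest}
There is a minimum Steiner forest $F'$ whose components are the colour classes of $\psi$ and the single vertices outside $U$. The class of $z$ has colour $\omega$.
\end{claim}

\begin{claimproof}
Consider a terminal $v$ under L1, at a carried link of colour $\gamma$. If $\varphi(v)=\gamma$, then $\psi(v)=\gamma$, since $\psi\le\varphi$ and $\gamma\le\omega$. Now suppose that $\varphi(v)=\omega\ne\gamma$. If the bead of $v$ has a second vertex, then by F3 that vertex lies on the path that carries the link, so it has colour $\gamma$. Hence $z$ is the only neighbour of $v$ in $F$. In particular, $v\notin R$ and $vz\in E(G)$.

Together with L3, this shows that $\psi=\varphi$ on $R$. We next check that every $v\in U\setminus R$ is joined to $R$ by a path on which $\psi$ is constant. Under L1, either $\psi(v)=\gamma$ and $v$ is adjacent to an end of the link, or $\psi(v)=\varphi(v)=\omega\ne\gamma$ and $v$ is adjacent to $z$. Under L2, either $v$ is adjacent to an end of the pod of colour $\psi(v)$, or P1 or P2 gives a neighbour of the same colour that is. Under L4, the list gives a neighbour in $R$ of the same colour.

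By~\eqref{e-conn}, each of the $\omega$ colour classes of $\psi$ is non-empty and connected. Spanning trees of these classes connect every school and have $|U|-\omega=|E(F)|$ edges in total.
\end{claimproof}

\begin{claim}\label{c-advice}
There is a polynomial-time procedure that, for every $\alpha\neq\omega$, computes the set of terminals $v$ with $\psi(v)=\alpha$ from the instance, the frame and a suitable sequence of $O(k^2)$ integers from $\{0,\dots,n\}$.
\end{claim}

\begin{claimproof}
Let $\Gamma=(\varphi(X)\cup\{\alpha\})\setminus\{\omega\}$, so $|\Gamma|\le k$. The sequence encodes:
\begin{itemize}
\item $\alpha$, $\omega$ and the values of $\varphi$ on $X$;
\item one vertex of each central pod that is not plain;
\item the vertices of $R$ in central components, with their values of $\varphi$;
\item for each $\gamma\in\Gamma$, the ends of the subpaths of Claim~\ref{c-links};
\item for each link that is not carried and has an end with colour in $\Gamma$, the colours of its ends, and the vertices of $R$ in its beads with their values of $\varphi$.
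\end{itemize}
By Claims~\ref{c-central} and~\ref{c-links}, this takes $O(k^2)$ integers.

Call a terminal \emph{visible} if it lies in a central component, or lies in $W$ and has its colour in $\Gamma$, or lies in a bead at a link that has an end with colour in $\Gamma$. The sequence determines the visible terminals, their lists, and all constraints P1 and P2. By~\eqref{e-local} and F3, the list of an invisible terminal is disjoint from $\Gamma$.

Call a school \emph{central} if it meets a central component. A non-central school shares no constraint with any other school, so its value under $\psi$ is the least colour common to the lists of its vertices. If all its vertices are visible, we compute this value. Otherwise we know that the value is not $\alpha$.

It remains to treat the subsystem formed by the central schools. By~\eqref{e-local} and F2, the list of a terminal in a central component is contained in $\varphi(X)\subseteq\Gamma\cup\{\omega\}$. So a central school with an invisible vertex has colour $\omega$ in every solution. As $\varphi$ is a solution, we can replace the lists of its invisible vertices with $\{\omega\}$ without changing the set of solutions. The subsystem is now fully known, and we compute its least solution, which is the restriction of $\psi$.
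\end{claimproof}

Run the procedure on all $n^{O(k^2)}$ sequences, ignoring those on which it fails. Let $\cC$ consist of $\emptyset$ and all outputs that are unions of schools. By Claims~\ref{c-forest} and~\ref{c-advice}, the minimum Steiner forest $F'$ conforms to $(z,\cC)$, as required.
\end{proof}

\section{Polynomial Cases}\label{s-poly}

We now find frames in $\cG_t$. For $Y\subseteq V(G)$, call a component of $G-Y$ \emph{simple} if it is a single vertex or a pod.

\begin{lemma}\label{l-simple}
Let $G\in\cG_t$ be $2$-connected and let $Y\subseteq V(G)$ with $|Y|\ge2$. Then at most $2t|Y|^3$ components of $G-Y$ are not simple.
\end{lemma}

\begin{proof}
By Menger's theorem, if a vertex set and its complement both have at least two vertices, then two disjoint edges join them. Let $K$ be a component of $G-Y$ with $|K|\ge2$. Take disjoint edges $xc$ and $yd$ with $x,y\in Y$ and $c,d\in K$.

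Suppose that $|N(K)|\ge3$. Split $K$ into two connected sets, one containing $c$ and one containing $d$. A third vertex of $N(K)$ is adjacent to one of them. Contracting the two sets therefore gives an edge $uw$ and distinct $h_1,h_2,h_3\in Y$ such that $u$ is adjacent to $h_1$, and $w$ to $h_2$ and $h_3$. As $D_t$ is not a minor of $G$, there are fewer than $t|Y|^3$ such components.

Now let $N(K)=\{x,y\}$. As $\Theta_t$ is not a minor of $G$, fewer than $t|Y|^2$ such components contain the interior of an $x$--$y$ path with three or more inner vertices. We assume that $K$ is not one of them, and show that it is a pod.

By this assumption, the only $c$--$d$ path in $K$ is the edge $cd$. So each component $Q$ of $K-\{c,d\}$ is adjacent to exactly one of $c$ and $d$. Suppose that it is adjacent to $c$. Then it is not adjacent to $x$, as otherwise there is a path from $x$ through $Q$, $c$ and $d$ to $y$. By $2$-connectivity, $N(Q)=\{c,y\}$. If $|Q|\ge2$, then two disjoint edges leave $Q$, and we get a path from $x$ through $c$ and at least two vertices of $Q$ to $y$. So $Q$ is a single vertex $q$ with neighbourhood $\{c,y\}$. Symmetrically, if $Q$ is adjacent to $d$, then it is a single vertex $q'$ with neighbourhood $\{d,x\}$.

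The two kinds cannot both occur, because of the path $xq'dcqy$. By symmetry, assume that the second kind does not occur. If the first kind occurs, then $d$ is not adjacent to $x$, because of the path $xdcqy$. Hence $K$ is a pod with centre $c$.
\end{proof}

\begin{lemma}\label{l-structure}
For every $t\ge2$ there is a $k$ such that every $2$-connected graph $G\in\cG_t$ has a $k$-frame, which can be found in polynomial time.
\end{lemma}

\begin{proof}
In this proof, \emph{bounded} means bounded by a function of $t$. As $G$ is $3S_{2,t,t}$-subgraph-free, it has bounded treewidth (see~\cite{JMOPPSV}). So we can find longest paths in its subgraphs in polynomial time. All other steps below clearly take polynomial time.

\medskip\noindent
\textbf{Step 1.} Isolating the long components.\\
Take a maximal family of disjoint copies of $S_{2,t,t}$ in $G$; it has at most two members. Let $Y_0$ consist of their vertices and two arbitrary vertices. Then $G-Y_0$ is $S_{2,t,t}$-subgraph-free. By Lemma~\ref{l-simple}, it has a bounded number of non-simple components.

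Start with $Y=Y_0$. In each non-simple component $K$ of $G-Y_0$, take a longest path $p_1\cdots p_r$. If $r\ge2t+2$, add its first $t$ and last $t$ vertices, its \emph{tails}, to $Y$. We call the component of $K-Y$ that contains $p_{t+1},\dots,p_{r-t}$ a \emph{string}. Any other component $Q$ of $K-Y$ has a vertex $u$ adjacent to a tail, say to $p_i$ with $i\le t$. If $Q$ contained $P_{2t}$, it would contain a path on at least $t$ vertices that ends at $u$. Continuing with $p_i\cdots p_r$ would give a path on more than $r$ vertices, which is impossible.

So every component of $G-Y$ that is neither simple nor a string is $P_{2t+2}$-subgraph-free. As long as such components exist, perform a round in which a longest path of each of them is added to $Y$. Any two longest paths of a connected graph intersect, so there are at most $2t+1$ rounds. By Lemma~\ref{l-simple}, the size of $Y$ stays bounded. At the end, every component of $G-Y$ is simple or a string, and the number $q$ of strings is bounded.

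\medskip\noindent
\textbf{Step 2.} The structure of a string.\\
Let $M$ be a string. Call a path in $M$ from $p_{t+1}$ to $p_{r-t}$ a \emph{through path}. Every through path $P$ meets every edge of $M$. Otherwise some component of $M-V(P)$ has an edge $uu'$ with $u$ adjacent to $P$. Together with $P$ and the tails, this gives an $S_{2,t,t}$ in $G-Y_0$.

Fix a through path $P$. Let $v_0,\dots,v_m$ be the vertices that lie on every through path, in their order on $P$. The \emph{links} of $M$ are the pairs $v_{i-1}v_i$, and its \emph{beads} are the components of $M-\{v_0,\dots,v_m\}$. No edge and no bead joins $v_i$ to $v_j$ with $j\ge i+2$, as then some through path would avoid $v_{i+1}$. So we can assign each bead to one link that contains all its neighbours in $M$.

Consider a link $vv'$. The interior of any $v$--$v'$ path in $M$ is empty or lies in a bead at $vv'$. Substituting this path for the corresponding segment of $P$ gives a through path, whose other segments avoid the beads at $vv'$. Hence every $v$--$v'$ path in $M$ meets every edge inside the beads at $vv'$.

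If $vv'\in E(G)$, it follows that these beads are single vertices. Suppose that $vv'\notin E(G)$. A vertex separating $v$ from $v'$ in $M$ would lie in a bead and on every through path, which is impossible. So $M$ has two internally disjoint $v$--$v'$ paths. Neither meets an edge in the interior of the other, so they have the form $vwv'$ and $vw'v'$. Then $ww'$ is the only possible edge inside the beads at $vv'$. If it is present, then every $v$--$v'$ path in $M$ meets it, so no other bead at $vv'$ is adjacent to both $v$ and $v'$. Thus the beads satisfy F3, except that they may have any neighbours in $Y$.

\medskip\noindent
\textbf{Step 3.} Choosing $z$.\\
A vertex of $Y$ \emph{touches} a link if it has a neighbour among the ends of that link or in its beads. We claim that at most one vertex of $Y$ touches more than $qt+6(2t+3)$ links.

Suppose that two vertices $y$ and $y'$ do. Ignore the last $t$ links of each string. Choose greedily three links touched by $y$ and three touched by $y'$, such that the indices of any two chosen links in one string differ by at least $t+2$. This is possible, as each choice rules out at most $2t+3$ links. For each chosen link $v_{i-1}v_i$, start at the neighbour of $y$ or $y'$, go to $v_i$ within the ends and beads of the link, and follow the fixed through path to $v_{i+t}$. We obtain six disjoint paths with more than $t$ vertices each. With $y$ and $y'$ they contain $2S_{t,t,t}$, a contradiction.

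So we can choose $z\in Y$ such that each vertex of $Y\setminus\{z\}$ touches a bounded number of links.

\medskip\noindent
\textbf{Step 4.} The frame.\\
Discard every link touched by a vertex of $Y\setminus\{z\}$. Let $X$ consist of $Y$, the ends of the discarded links, and the vertices of the two-vertex beads at these links. Then $|X|$ is bounded. Let $W$ consist of $X$ and the vertices $v_0,\dots,v_m$ of all strings. Let the remaining links, with their beads, be the links of $\Lambda$. The other components of $G-W$ are the simple components of $G-Y$ and the single-vertex beads at discarded links. We declare them central, and F2 holds.

No link at a vertex of $W\setminus X$ was discarded. So each neighbour in $W$ of such a vertex is $z$ or is joined to it by a link of $\Lambda$, which gives F1. The beads at the remaining links have no neighbour in $Y\setminus\{z\}$, so Step~2 gives F3.
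\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-alg}]
The class $\cG_t$ is minor-closed, so by Lemma~\ref{l-reduce} we need only consider reduced instances. For these we apply Lemma~\ref{l-structure} and then Theorem~\ref{t-frame}.
\end{proof}

\begin{proof}[Proof of the polynomial parts of Theorems~\ref{t-main} and~\ref{t-sets}]
By Lemma~\ref{l-AB}, it suffices to consider Theorem~\ref{t-sets}. Let $\cH$ meet both $\cA$ and $\cB$. Then there are graphs $H_1=J_1+sP_3$ and $H_2=J_2+sP_2$, with $J_1$ as in Lemma~\ref{l-A} and $J_2$ as in Lemma~\ref{l-B}, such that every $\cH$-subgraph-free graph $G$ is $\{H_1,H_2\}$-subgraph-free. If $J_2=S_{3,3,4}$, we apply Theorem~\ref{t-conn} and the second statement of Theorem~\ref{t-old}. So assume that $J_2\ne S_{3,3,4}$.

Suppose that $J_1=S_{2,4,4}$. If $G$ is $S_{2,4,4}$-subgraph-free, we apply Theorem~\ref{t-conn}. Otherwise, take a copy of $S_{2,4,4}$ and a maximal family of disjoint copies of $P_3$ in the rest of $G$. Together they have at most $11+3s$ vertices and meet every $P_3$ in $G$. So $G$ is $(12+3s)P_3$-subgraph-free, and we can replace $H_1$ with $2S_{3,3,3}+(12+3s)P_3$. Hence we may assume that $J_1$ is $2S_{3,3,3}$ or $S_{3,3,7}$.

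Let $t$ be large in terms of $s$. We saw in the proof of Lemma~\ref{l-A} that $H_1\subseteq\Theta_t$. Also $H_1\subseteq2S_{t,t,t}$ and $H_2\subseteq3S_{2,t,t}$, where the copies of $P_3$ and $P_2$ are placed on unused parts of the long legs. For the latter inclusion, note that $J_2$ has at most three components, each with a leg of at most two vertices.

We next check that $H_2\subseteq D_t$. Each edge $u_iw_i$ can serve as a two-vertex leg at any hub, as the interior of a path from $h_1$ to $h_2$ or $h_3$, or as a component $P_2$. This gives
\begin{itemize}
\item $3S_{2,2,2}$, centred at the three hubs;
\item $S_{2,2,5}$, centred at $h_1$ and passing through $h_2$, together with $S_{2,2,2}$ centred at $h_3$;
\item $S_{2,2,8}$, centred at $h_2$ and passing through $h_1$ and then $h_3$; and
\item $S_{2,5,5}$, centred at $h_1$.
\end{itemize}
Finally, $w_1$ is the centre of an $S_{1,3,3}$ with legs $u_1$, $h_2w_2u_2$ and $h_3w_3u_3$. We can add to it an $S_{2,2,2}$ centred at $h_1$. Alternatively, we can extend its last leg by $h_1u_4w_4$ to obtain $S_{1,3,6}$.

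A graph in $\cS$ has maximum degree at most $3$ and is a subgraph of each of its subdivisions. So it is a minor of $G$ only if it is a subgraph of $G$. Hence neither $H_1$ nor $H_2$ is a minor of $G$. It follows that $G\in\cG_t$, and we apply Theorem~\ref{t-alg}.
\end{proof}

\section{Conclusions}\label{s-con}

We classified \SF{} on $H$-subgraph-free graphs for every graph $H$, and on $\cH$-subgraph-free graphs for every $\cH\subseteq\cS$. Finite sets $\cH$ that are disjoint from $\cS$ are hard already for \textsc{Steiner Tree}~\cite{JMOPPSV}. We did not settle the sets that have members both inside and outside $\cS$. Theorem~\ref{t-limits}(a) shows that these have a source of hardness beyond the classes in Theorem~\ref{t-hard}(b) and~(c).

\begin{open}
Classify \SF{} on $\cH$-subgraph-free graphs for all finite sets $\cH$.
\end{open}

Our algorithm relies on the fact that, without weights, moving a terminal between components does not change the size of a forest. By Theorem~\ref{t-limits}(b), edge weights change the classification even for a single forbidden graph.

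\begin{open}
For which graphs $H$ is edge-weighted \SF{} polynomial-time solvable on $H$-subgraph-free graphs?
\end{open}

\end{document}
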